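\documentclass[oneside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\sht}{sht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pol}{pol}

\begin{document}

\title{A short proof of the $p$-cyclic McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a representation of the cyclic group $G$ of order $p$ in
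characteristic $p$. Yasuda computed the stringy motivic invariant of
$V/G$ by extending motivic integration to twisted arcs. We derive his
formula from the ordinary motivic measure on varieties. The tool is an
explicit birational morphism $V\times\A^{1}\to(V/G)\times\A^{1}$, which
reduces the integral to volumes of products of disks and annuli.
\end{abstract}

\maketitle

\section{Introduction}

In the motivic form given to it by Batyrev \cite{Bat} and by Denef and
Loeser \cite{DL2}, the McKay correspondence reads off the stringy
invariant of a quotient variety from the representation defining it.
Yasuda \cite{Y1} found such a formula in the first wild case, that of the
cyclic group of order $p$ in characteristic $p$. Our purpose is to give a
short and elementary proof of his formula.

Fix a perfect field $k$ of characteristic $p>0$ and put $G=\ZZ/p\ZZ$. Let
$V$ be a $G$-representation of dimension $d$, whose indecomposable
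summands have dimensions $d_{1},\dots,d_{l}\le p$, and put $X=V/G$.
Following \cite{Y1}, we write
\[
D_{V}=\sum_{\lambda=1}^{l}\frac{(d_{\lambda}-1)d_{\lambda}}{2},\qquad
\sht_{V}(j)=\sum_{\lambda=1}^{l}\sum_{i=1}^{d_{\lambda}-1}
\left\lfloor \frac{ij}{p}\right\rfloor .
\]
The stringy motivic invariant $M_{\st}(X)$ is an integral over the arc
space of $X$, with values in a completed Grothendieck ring $\hat{\cM}'$.
The definitions, recalled below, are those of \cite{Y1}.

\begin{thm}[{Yasuda \cite[Theorem 1.1]{Y1}}]\label{thm:main}
Suppose that $D_{V}\ge p$. Then the integral defining $M_{\st}(X)$
converges, and
\[
M_{\st}(X)=\LL^{d}+\frac{\LL^{l-1}(\LL-1)\sum_{s=1}^{p-1}\LL^{s-\sht_{V}(s)}}
{1-\LL^{p-1-D_{V}}}.
\]
\end{thm}

The original proof constructs moduli spaces of $G$-covers of the formal
disk and of twisted jets of the stack $[V/G]$. It then builds a measure on
twisted arcs and establishes a change of variables formula for
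$[V/G]\to X$. The theorem also follows from the correspondence for
arbitrary finite groups \cite{Y4}, which rests on motivic integration over
formal Deligne--Mumford stacks. The much shorter argument of \cite{Y3} uses
$p$-adic measures and gives only the point-counting version. More recently,
weighted blowups have been applied to $X$ by Fan and Li \cite{FL}, and to
its $\alpha_{p}$-analogue by Posva and Yasuda \cite{PY}.

Our proof needs no stacks, moduli spaces or resolutions. We extend the
action of $G$ to the additive group $\Ga$, and obtain from this a
birational morphism
\[
\Psi\colon V\times\A^{1}\to X\times\A^{1}
\]
with an evident Jacobian. Up to a set of measure zero, the arcs of $X$ fall
into strata indexed by ramification jumps. Each stratum is the image of a
set of Laurent series points of $V\times\A^{1}$ defined by one valuation
condition on each coordinate, and the fibers are disks. The contribution of
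the stratum is the ratio of the two volumes. The extra factor $\A^{1}$ is
what allows us to work with a birational morphism in place of a cover of
degree $p$. From the theory of motivic integration we quote only the three
basic properties of the measure listed in Section \ref{sub:measure}.

Several ingredients have precedents. The stratification by jumps is
Yasuda's. The valuation argument of Lemma \ref{lem:integral} is essentially
that of \cite[Section 2.5]{Y1}, and the lattice appearing there is a form
of the tuning module of \cite{Y2}. Lemma \ref{lem:jets} is an easy case of
the key lemma in the classical change of variables formula
\cite{DL1,Seb}. Finally, behind $\Psi$ lies the presentation
$[V/G]=[(V\times\A^{1})/\Ga]$, and presentations by special groups are used
for motivic integration on stacks by Satriano and Usatine \cite{SU}.

We construct $\Psi$ in Section \ref{sec:morphism} and use it to describe
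the arcs of $X$ in Section \ref{sec:arcs}. Section \ref{sec:integration}
supplies what we need about motivic measures. Theorem \ref{thm:main} is
proved in Section \ref{sec:stringy}, and Section \ref{sec:remarks} records
some variants.

\subsection{Convention}

We assume $D_{V}\ge p$ throughout. This forces $d-l\ge2$, and we number the
summands so that $d_{1}\ge2$. Let $\NN'$ be the set of positive integers
prime to $p$, and $\NN'_{0}=\NN'\cup\{0\}$.

The letter $F$ denotes an arbitrary algebraically closed extension of $k$,
and we put $\cO=F[[t]]$ and $K=F((t))$. Subsets of arc spaces and jet
schemes are described by their $F$-points, and all constants are
independent of $F$. We write $v$ for the $t$-adic valuation, extended to an
algebraic closure $\bar{K}$. The valuation of a vector is the least
valuation of an entry.

\section{A birational morphism}\label{sec:morphism}

\subsection{Translations of polynomials}

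On nonconstant polynomials of degree less than $p$, the operator
$Q(T)\mapsto Q(T+1)-Q(T)$ lowers the degree by exactly one. So for
$m\le p$, the substitution $T\mapsto T+1$ acts on the polynomials of degree
less than $m$ by a single Jordan block. We may therefore identify $V$ with
the space of tuples
\[
Q=(Q_{1},\dots,Q_{l}),\qquad
Q_{\lambda}=\sum_{i=0}^{d_{\lambda}-1}x_{\lambda,i}T^{i},
\]
where $G=\mathbb{F}_{p}\subset\Ga$ acts through the translations
$(\tau_{h}Q)(T)=Q(T+h)$. The linear forms
\[
a=(d_{1}-1)\,x_{1,d_{1}-1},\qquad b=x_{1,d_{1}-2}
\]
are nonzero and satisfy
\begin{equation}\label{eq:slice}
a(\tau_{h}Q)=a(Q),\qquad b(\tau_{h}Q)=b(Q)+h\,a(Q).
\end{equation}
In particular, $a$ is also a function on $X$.

The quotient map $\psi\colon V\to X$ is \'etale outside the fixed locus
$V^{G}$, which consists of the tuples of constants. Since $a$ vanishes on
$V^{G}$, the variety $X$ is smooth where $a\ne0$. The volume form
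$\dd x=\bigwedge\dd x_{\lambda,i}$ is $G$-invariant, so it descends to a
nowhere vanishing $d$-form $\omega$ on $X\setminus\psi(V^{G})$. As $X$ is
normal and $V^{G}$ has codimension $d-l\ge2$, the form $\omega$ generates
the canonical sheaf $\omega_{X}$.

\subsection{The morphism $\Psi$}

Put $\wp(g)=g^{p}-g$, so that $\wp\colon\A^{1}\to\A^{1}$ is the quotient by
$G$. The morphism
\[
\tilde{\Psi}\colon V\times\A^{1}\to V\times\A^{1},\qquad
(Q,g)\mapsto(\tau_{g}Q,\,b(Q))
\]
is equivariant if $G$ acts only on $\A^{1}$ in the source and only on $V$
in the target. Passing to quotients, we obtain
\[
\Psi=(\rho,b)\colon V\times\A^{1}\to X\times\A^{1},\qquad
\rho(Q,\wp(g))=\psi(\tau_{g}Q).
\]
We denote the last coordinate by $f$ in the source of $\Psi$ and by $y$ in
its target. Note that $a(\rho(Q,f))=a(Q)$.

\begin{lem}\label{lem:Psi}
The morphism $\Psi$ is an isomorphism over the open set $a\ne0$, and
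\begin{equation}\label{eq:form}
\Psi^{*}(\omega\wedge\dd y)=a\,\dd x\wedge\dd f.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:slice}), $\tilde{\Psi}$ is the automorphism
$(Q,g)\mapsto(\tau_{g}Q,g)$ followed by the map
$(P,g)\mapsto(P,b(P)-g\,a(P))$. The latter is an isomorphism where
$a\ne0$, hence so are $\tilde{\Psi}$ and $\Psi$. The two maps have Jacobian
determinants $1$ and $-a$, and $\dd\wp(g)=-\dd g$. So both sides of
(\ref{eq:form}) pull back to $-a\,\dd x\wedge\dd g$ under the \'etale cover
$\id\times\wp$.
\end{proof}

\section{Arcs of the quotient variety}\label{sec:arcs}

We now parametrize the arcs of $X$ by means of $\rho$. For $f\in\bar{K}$,
let $\pol f=\max\{0,-v(f)\}$ be its pole order. We have
\begin{equation}\label{eq:pole}
\pol\wp(g)=p\pol g\qquad(g\in\bar{K}).
\end{equation}

\begin{defn}
For $j\in\NN'_{0}$, we put
\begin{align*}
\Lambda_{j}&=\{Q\in V(K)\mid v(x_{\lambda,i})\ge ij/p
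\text{ for all }\lambda,i\},\\
B_{j}&=\{(Q,f)\in\Lambda_{j}\times K\mid\pol f=j,\ a(Q)\ne0\},
\end{align*}
and $A_{j}=\rho(B_{j})\subset X(K)$.
\end{defn}

\begin{lem}\label{lem:integral}
Let $j\in\NN'_{0}$, $Q\in V(K)$ and $f\in t^{-j}\cO$. If $Q\in\Lambda_{j}$,
then $\rho(Q,f)\in X(\cO)$. The converse holds if $\pol f=j$.
\end{lem}

\begin{proof}
Choose $g\in\bar{K}$ with $\wp(g)=f$. Then $v(g)\ge-j/p$. Since $k[V]$ is
integral over $k[X]$, the point $\rho(Q,f)=\psi(\tau_{g}Q)$ lies in
$X(\cO)$ exactly when the coefficients
\[
\sum_{i\ge m}\binom{i}{m}x_{\lambda,i}\,g^{i-m}
\]
of $\tau_{g}Q$ are all integral. If $Q\in\Lambda_{j}$, every term is
integral.

Conversely, let $\tau_{g}Q$ be integral and $\pol f=j$. If $j=0$, then $g$
is integral, and so is $Q=\tau_{-g}\tau_{g}Q$. If $j>0$, then $v(g)=-j/p$.
The nonzero terms of the constant coefficient $\sum_{i}x_{\lambda,i}g^{i}$
then have distinct valuations modulo $\ZZ$, because $p\nmid j$ and
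$0\le i<p$. Hence each term is integral, which says that
$Q\in\Lambda_{j}$.
\end{proof}

\begin{prop}\label{prop:arcs}
We have
\[
\{\gamma\in X(\cO)\mid a(\gamma)\ne0\}=\bigsqcup_{j\in\NN'_{0}}A_{j}.
\]
The fiber of $\rho\colon B_{j}\to A_{j}$ through $(Q,f)$ consists of the
points
\[
(\tau_{h}Q,\,f-\wp(h)),\qquad h\in t^{-\lfloor j/p\rfloor}\cO.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:integral}, each $A_{j}$ is contained in the left side.
Let $\gamma$ belong to the left side. By Lemma \ref{lem:Psi}, the function
$b$ maps the set of $K$-points of $\rho^{-1}(\gamma)$ bijectively onto $K$.
Let $(Q,f)$ be one of them. The points $(\tau_{h}Q,f-\wp(h))$, $h\in K$,
also map to $\gamma$, and by (\ref{eq:slice}) there are no others.

If $f$ has leading term $ct^{-pm}$ with $m>0$, then taking
$h=c^{1/p}t^{-m}$ lowers the pole order. We may thus choose $(Q,f)$ with
$j:=\pol f\in\NN'_{0}$. For every $h\in K$, (\ref{eq:pole}) now gives
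\[
\pol(f-\wp(h))=\max\{j,\,p\pol h\}.
\]
This number lies in $\NN'_{0}$ if and only if $p\pol h\le j$. In that case
it equals $j$, and $\tau_{h}Q\in\Lambda_{j}$ by Lemma \ref{lem:integral}.
So $\gamma$ lies in $A_{j}$ and in no other stratum, and its fiber in
$B_{j}$ is as stated.
\end{proof}

\section{Motivic integration}\label{sec:integration}

Nothing in this section involves the group $G$, apart from the definition
of the value ring.

\subsection{The value ring and the measure}\label{sub:measure}

Let $\LL=[\A^{1}]$ in the Grothendieck ring of $k$-varieties. To obtain the
ring $\hat{\cM}'$ of \cite{Y1}, one first imposes $[Y]=\LL^{m}[Z]$ for
each morphism $Y\to Z$ whose geometric fibers are universally homeomorphic
to quotients of $\A^{m}$ by linear $G$-actions. One then inverts $\LL$ and
completes with respect to dimension, $[Y]\LL^{i}$ having dimension
$\dim Y+i$. A family tending to zero in $\hat{\cM}'$ may be summed in any
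order.

We use the extra relation only when the reduced geometric fibers are affine
spaces. It applies equally to a constructible set whose geometric fibers
are closed and isomorphic to $\A^{m}$. Indeed, by Noetherian induction,
such a set is closed over each stratum of a suitable finite stratification
of its image.

Let $Z$ be an integral, generically smooth $k$-variety. We write
$J_{\infty}Z$ for its arc space, whose set of $F$-points is $Z(\cO)$, and
$\pi_{N}$ for truncation modulo $t^{N+1}$. A set $C\subset J_{\infty}Z$ is
a \emph{cylinder of level $N$} if $\pi_{N}C$ is constructible and
$C=\pi_{N}^{-1}(\pi_{N}C)$. The motivic measure $\mu_{Z}$, normalized as in
\cite{Y1}, has the following standard properties; see \cite{Seb} or
\cite[Chapter 6]{CNS}.
\begin{itemize}
\item[(M1)] Cylinders are measurable. If the order of the Jacobian ideal
$\Jac_{Z}$, which defines the singular locus, is bounded on a cylinder $C$,
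then $\mu_{Z}(C)=[\pi_{N}C]\LL^{-N\dim Z}$ for $N\gg0$.
\item[(M2)] If $Y\subsetneq Z$ is closed, every subset of $J_{\infty}Y$ is
measurable of measure zero.
\item[(M3)] A countable disjoint union of measurable sets whose measures
tend to zero is measurable, and its measure is the sum of theirs.
\end{itemize}
When $Z$ is an affine space, we write simply $\mu$.

\subsection{Jets under a birational morphism}

The next lemma is a case of \cite[Lemme 7.1.3]{Seb}. We include the proof,
which is short because an inverse map is available.

\begin{lem}\label{lem:jets}
Let $Z\subset\A^{r}$ be a closed subvariety and $a\in k[Z]$. Let
$\Phi\colon\A_{k[t]}^{m}\to Z_{k[t]}$ be a $k[t]$-morphism which, after
extension of scalars to $k(t)$, is an isomorphism over the open set
$a\ne0$. Let $B\subset\cO^{m}$ be a cylinder, and let $n$ and $\epsilon$ be
integers. Suppose that at every $z\in B$ we have $v(a(\Phi(z)))=n$, and
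that the least valuation of an $m\times m$ minor of the Jacobian matrix
$\dd\Phi_{z}$ is $\epsilon$. Then, for $N\gg0$, the set $\Phi(B)$ is a
cylinder of level $N$ and
\[
[\pi_{N}B]=\LL^{\epsilon}\,[\pi_{N}\Phi(B)].
\]
\end{lem}

\begin{proof}
The coordinates of $\Phi^{-1}$ are polynomials over $k(t)$ divided by
powers of $a$. Hence there is an integer $c\ge\epsilon$ such that
\begin{equation}\label{eq:lipschitz}
v\bigl(\Phi^{-1}(\gamma)-\Phi^{-1}(\gamma')\bigr)\ge v(\gamma-\gamma')-c
\end{equation}
for all $\gamma,\gamma'\in Z(\cO)$ with $v(a(\gamma))=v(a(\gamma'))=n$.
Take $N\ge\max\{n,2c\}$ so large that $B$ has level $N-c$. Congruences will
be modulo $t^{N+1}$.

If $z\in B$ and $\gamma\in Z(\cO)$ satisfy $\gamma\equiv\Phi(z)$, then
$v(a(\gamma))=n$, and (\ref{eq:lipschitz}) shows that
$\Phi^{-1}(\gamma)\in B$. Moreover $\pi_{N}\Phi(B)$ is constructible, being
the image of $\pi_{N}B$ under the morphism of jet schemes induced by
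$\Phi$. So $\Phi(B)$ is a cylinder of level $N$.

Fix $z\in B$. By the theory of elementary divisors, the kernel of
$\dd\Phi_{z}$ on $(\cO/t^{N+1})^{m}$ has dimension $\epsilon$ over $F$, and
its elements are divisible by $t^{N+1-\epsilon}$. We claim that for
$\xi\in\cO^{m}$,
\[
z+\xi\in B\ \text{ and }\ \Phi(z+\xi)\equiv\Phi(z)
\quad\Longleftrightarrow\quad\dd\Phi_{z}(\xi)\equiv0.
\]
Either side implies $v(\xi)\ge N+1-c$: the left by (\ref{eq:lipschitz}),
and the right by the description of the kernel. For such $\xi$ we have
$z+\xi\in B$, and Taylor expansion gives
$\Phi(z+\xi)\equiv\Phi(z)+\dd\Phi_{z}(\xi)$ because $2v(\xi)>N$. The claim
follows. Every geometric fiber of $\pi_{N}B\to\pi_{N}\Phi(B)$ is therefore
an affine subspace of dimension $\epsilon$.
\end{proof}

\section{The stringy invariant}\label{sec:stringy}

Embed $X$ in an affine space with coordinates $u_{1},\dots,u_{r}$. For each
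set $I$ of $d$ indices, write
$\bigwedge_{i\in I}\dd u_{i}=\theta_{I}\,\omega$ with $\theta_{I}\in k[X]$.
The $\theta_{I}$ generate the ideal $\Jac_{X}^{\omega}$ for which
$\Jac_{X}^{\omega}\cdot\omega_{X}$ is the image of
$\bigwedge^{d}\Omega_{X/k}\to\omega_{X}$. Its order along an arc $\gamma$
is $\ord\Jac_{X}^{\omega}(\gamma)=\min_{I}v(\theta_{I}(\gamma))$, and by
definition
\[
M_{\st}(X)=\int_{J_{\infty}X}\LL^{\ord\Jac_{X}^{\omega}}\,\dd\mu_{X}
=\sum_{e\ge0}\LL^{e}\,\mu_{X}\bigl(\ord\Jac_{X}^{\omega}=e\bigr).
\]

\subsection{The measure of a stratum}

For $j\in\NN'_{0}$ and integers $n,e\ge0$, put
\[
A_{j,n,e}=\{\gamma\in A_{j}\mid v(a(\gamma))=n,\
\ord\Jac_{X}^{\omega}(\gamma)=e\},
\]
and let $B_{j,n,e}$ be its preimage in $B_{j}$. Since $X$ is smooth where
$a\ne0$, both $\Jac_{X}$ and $\Jac_{X}^{\omega}$ contain a power of $a$.
Their orders are therefore bounded once $n$ is fixed.

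We identify $\Lambda_{j}\times t^{-j}\cO$ with $\cO^{d+1}$ by the
coordinates $z$ defined by
\begin{equation}\label{eq:rescale}
x_{\lambda,i}=t^{\lceil ij/p\rceil}z_{\lambda,i},\qquad f=t^{-j}z_{0}.
\end{equation}
In this way $B_{j}$ and $B_{j,n,e}$ become sets of arcs of $\A^{d+1}$. We
also put
\[
w_{j}=\sum_{\lambda=1}^{l}\sum_{i=1}^{d_{\lambda}-1}
\left\lceil \frac{ij}{p}\right\rceil ,\qquad
\kappa_{j}=j-\left\lfloor \frac{j}{p}\right\rfloor -w_{j}.
\]

\begin{prop}\label{prop:measure}
The sets $A=A_{j,n,e}$ and $B=B_{j,n,e}$ are cylinders, and
\[
\LL^{e}\mu_{X}(A)=\LL^{\kappa_{j}-1}\mu(B).
\]
\end{prop}

\begin{proof}
Let $\Phi$ be $\Psi$ written in the coordinates $z$. Its components are
polynomials over $k[t,t^{-1}]$, and by Lemma \ref{lem:integral} they take
integral values on $\cO^{d+1}$. As $F$ is infinite, their coefficients lie
in $k[t]$. The set $B$ is defined by prescribing finite orders for ideals
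of $k[t][z]$, so it is a cylinder. We may assume that it is nonempty.

We first pass from $B$ to $C=\Phi(B)\subset X(\cO)\times\cO$. The maximal
minors of $\dd\Phi$ not involving $y$ vanish, since $\dim X=d$. By
(\ref{eq:form}) and (\ref{eq:rescale}), the others are
$\pm(\theta_{I}\circ\rho)\,a\,t^{w_{j}-j}$. Lemmas \ref{lem:Psi} and
\ref{lem:jets} show that, for $N\gg0$, the set $C$ is a cylinder of level
$N$ and
\[
[\pi_{N}B]=\LL^{e+n+w_{j}-j}\,[\pi_{N}C].
\]

Next we project $C$ onto $A$. Since $C$ has level $N$, its fiber over an
arc $\gamma\in X(\cO)$ depends only on $\pi_{N}\gamma$. In particular $A$
is a cylinder of level $N$. By Proposition \ref{prop:arcs} and
(\ref{eq:slice}), the fiber over $\rho(Q,f)$, for $(Q,f)\in B$, is the disk
\[
b(Q)+a(Q)\,t^{-\lfloor j/p\rfloor}\cO
=b(Q)+t^{\,n-\lfloor j/p\rfloor}\cO\subset\cO.
\]
The geometric fibers of $\pi_{N}C\to\pi_{N}A$ are the truncations of these
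disks, so
\[
[\pi_{N}C]=\LL^{N+1-n+\lfloor j/p\rfloor}\,[\pi_{N}A].
\]
Altogether $[\pi_{N}B]=\LL^{N+1+e-\kappa_{j}}[\pi_{N}A]$. We multiply by
$\LL^{-N(d+1)}$ and apply (M1).
\end{proof}

\subsection{Summation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0<i,s<p$ we have $\lceil is/p\rceil=\lfloor is/p\rfloor+1$. Hence
$\kappa_{0}=0$ and
\begin{equation}\label{eq:kappa}
\kappa_{s+mp}=l-d+s-\sht_{V}(s)+m(p-1-D_{V})\qquad(0<s<p,\ m\ge0).
\end{equation}
As $D_{V}\ge p$, it follows that $\kappa_{j}\to-\infty$.

Fix $j$. For each $n$, only finitely many $B_{j,n,e}$ are nonempty, and on
them the coordinate $z_{1,d_{1}-1}$ has order $n-\lceil(d_{1}-1)j/p\rceil$.
So their measures tend to zero. Apart from the null set $a=0$, the set
$B_{j}$ is $\cO^{d+1}$ if $j=0$, and $\cO^{d}\times\cO^{\times}$ if $j>0$.
Thus
\[
\sum_{n,e}\mu(B_{j,n,e})=\mu(B_{j})=
\begin{cases}
\LL^{d+1} & (j=0),\\
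(\LL-1)\LL^{d} & (j>0).
\end{cases}
\]

Every $\mu(B_{j,n,e})$ has dimension at most $d+1$. Since
$\kappa_{j}\to-\infty$, Proposition \ref{prop:measure} now shows that the
whole family $\LL^{e}\mu_{X}(A_{j,n,e})$, indexed by $(j,n,e)$, tends to
zero. So does the family $\mu_{X}(A_{j,n,e})$, as $e\ge0$. By Proposition
\ref{prop:arcs}, the $A_{j,n,e}$ partition the complement of the null set
$a=0$ in $J_{\infty}X$. By (M2) and (M3), the function
$\ord\Jac_{X}^{\omega}$ is therefore measurable, the integral converges,
and
\[
M_{\st}(X)=\sum_{j,n,e}\LL^{e}\mu_{X}(A_{j,n,e})
=\sum_{j\in\NN'_{0}}\LL^{\kappa_{j}-1}\mu(B_{j})
=\LL^{d}+(\LL-1)\LL^{d-1}\sum_{j\in\NN'}\LL^{\kappa_{j}}.
\]
Substituting (\ref{eq:kappa}) and summing the geometric series in $m$ gives
the theorem.
\end{proof}

\section{Remarks on variants}\label{sec:remarks}

\subsection{Arcs through the origin}

The proof of Lemma \ref{lem:integral} also works with strict inequalities.
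For $(Q,f)\in B_{j}$, it shows that $\rho(Q,f)$ is centered at $\psi(0)$ if
and only if $v(x_{\lambda,i})>ij/p$ for all $\lambda$ and $i$. This
condition can be added to the definitions of $A_{j,n,e}$ and $B_{j,n,e}$
without affecting the proof of Proposition \ref{prop:measure}. It
multiplies $\mu(B_{j})$ by $\LL^{-d}$ if $j=0$, and by $\LL^{-l}$ if $j>0$.
The integral over the arcs through the origin is therefore
\[
1+(\LL-1)\sum_{j\in\NN'}\LL^{j-1-\lfloor j/p\rfloor-\sht_{V}(j)},
\]
which is the weighted count of Artin--Schreier extensions found in
\cite{Y1}.

\subsection{Quotients by $\alpha_{p}$}

Let us replace $G\subset\Ga$ by $\alpha_{p}\subset\Ga$, so that now
$X=V/\alpha_{p}$ and $\wp(g)=g^{p}$. The map $\wp$ is still additive and
satisfies (\ref{eq:pole}). We used \'etaleness only to see that
$U=X\setminus\psi(V^{G})$ is smooth, to construct $\omega$, and to prove
(\ref{eq:form}). These three points can be obtained as follows.

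Over $U$, the map $\rho$ is the $\Ga$-torsor induced by the
$\alpha_{p}$-torsor $\psi$. Its total space is
$(V\setminus V^{G})\times\A^{1}$, on which $h$ acts by
$(Q,f)\mapsto(\tau_{h}Q,f-h^{p})$. Hence $U$ is smooth. The action
preserves $\dd x\wedge\dd f$. The contraction of this form with the vector
field $\partial$ generating the action therefore descends to a nowhere
vanishing $d$-form $\omega$ on $U$. Since $\partial b=a$, it satisfies
(\ref{eq:form}) up to sign.

The rest of the proof is unchanged, and yields
$M_{\st}(V/\alpha_{p})=M_{\st}(V/G)$ in $\hat{\cM}'$ for $D_{V}\ge p$. This
equality was conjectured by Tonini and Yasuda \cite{TY}. It was proved in
\cite{PY} by means of a stacky resolution and a combinatorial identity
established by R\"osler.

\end{document}
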